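\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\title[The Baues Problem for Products of Simplices]
{The Generalized Baues Problem for\\ Products of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generalized Baues conjecture is false for products of two
simplices. For every fixed $d\ge 4$, the poset of proper polyhedral
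subdivisions of $\Delta^d\times\Delta^n$ has at least $n^{n-o(n)}$ connected
components. The bound on $d$ is optimal, since for $d\le 3$ the poset is
connected.

Via the Cayley Trick, the same holds for the mixed subdivisions of a dilated
$d$-simplex, and hence for tropical oriented matroids.
\end{abstract}

\maketitle

\section*{Introduction}

The non-trivial polyhedral subdivisions of a polytope $P$, ordered by
refinement, form its \emph{Baues poset} $\omega(P)$. The regular ones
correspond to the proper faces of the secondary polytope~\cite{GKZ}, so they
form a sphere. The \emph{generalized Baues problem} of Billera, Kapranov and
Sturmfels~\cite{BiKaSt,Reiner} asks, in this setting, whether the whole of
$\omega(P)$ has the homotopy type of that sphere. The first thing to decide is
whether every subdivision can be taken to a regular one by refining and
coarsening, without ever passing through the trivial subdivision.

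We answer this for a product of two simplices.

\begin{theoremintro}
\label{thm:main}
For every fixed $d\ge 4$, the Baues poset of $\Delta^d\times\Delta^n$ has at
least $n^{n-o(n)}$ connected components that contain no regular subdivision.
In particular, for all large $n$ it is not homotopy equivalent to a sphere.
\end{theoremintro}

The graph of bistellar flips of $\Delta^d\times\Delta^n$ is connected for
$d\le 3$. This is classical for $d=1$, and was proved by
Santos~\cite{Santos-Cayley} for $d=2$ and by Liu~\cite{Liu-3} for $d=3$. So
Theorem~\ref{thm:main} finds the exact threshold:

\begin{theoremintro}
\label{thm:threshold}
Let $d\ge 1$. The Baues poset of $\Delta^d\times\Delta^n$ is connected for
every $n\ge 2$ if and only if $d\le 3$.
\end{theoremintro}

For comparison, when $d\ge 2$ is fixed there are $2^{\Theta(n\log n)}$ regular
subdivisions and $2^{\Omega(n^2)}$ non-regular ones~\cite{Santos-Cayley}.

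These subdivisions have two other well-known descriptions. The Cayley
Trick~\cite{HuRaSa,Santos-Cayley} identifies them, as a poset, with the mixed
subdivisions of the dilated simplex $(n+1)\Delta^d$. They are also the tropical
oriented matroids of Ardila and Develin~\cite{ArdDev,Horn}, the regular ones
being those realized by an arrangement of tropical hyperplanes~\cite{DevStu}.
Thus Theorem~\ref{thm:main} gives arrangements of tropical pseudohyperplanes in
dimension four that cannot be deformed into realizable ones, even if we allow
every degeneration other than that of all hyperplanes into a single one.

\medskip

The Baues problem for subdivisions has a positive answer in dimension
two~\cite{EdeRei}, in corank three~\cite{Azaola} and for cyclic
polytopes~\cite{RamSan}. The conjecture for arbitrary projections of polytopes
was refuted by Rambau and Ziegler~\cite{RamZie}, and the one for subdivisions
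of point sets by Santos~\cite{Santos-ICM}, with a point set in general position
whose graph of flips is disconnected. For products of simplices the problem
was, as far as we know, open.

The closest earlier result is Liu's theorem that the graph of flips of
$\Delta^4\times\Delta^n$ is disconnected for large $n$~\cite{Liu-4}. As Liu
points out, a disconnected graph of flips does not in general settle the Baues
problem. Indeed, the zonotopal tilings on which his example rests are
refinements of a regular subdivision, so in their Baues poset they are one step
away from the regular sphere.

We take two ideas from~\cite{Liu-4}. The first is to perturb a
three-dimensional lattice arrangement of planes according to a random
two-coloring of the planes, in such a way that no triangle can degenerate by
itself. The second is to place several such arrangements in different faces of
$\Delta^d$, so that they protect one another. What is new is a mechanism that
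makes the \emph{simultaneous} degeneration of all the triangles impossible too.
Our lattices have many scales, and a few additional hyperplanes link them in a
cycle. If one lattice degenerates, then two neighboring planes of the next one
are identified. The identification spreads from the smallest scale to the
largest, and ends by making the subdivision trivial.

Section~\ref{sec:prelim} collects what we need about subdivisions of a product.
In Section~\ref{sec:construction} we construct a triangulation $T$.
Section~\ref{sec:lock}, the core of the paper, exhibits a list of simplices of
$T$ that survive throughout its connected component. The two theorems are
deduced in Section~\ref{sec:count}.

\section{Subdivisions of a product of two simplices}
\label{sec:prelim}

The material in this section is standard; see~\cite{DRS} for background.

\subsection{Walls and cycles}
Let $R$ be a set of $n+1$ \emph{rows} and $D$ a set of $d+1$ \emph{columns}.
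The vertices of $\Delta^d\times\Delta^n$ are the \emph{entries}
$(f,i)\in R\times D$, that is, the edges of the complete bipartite graph on $R$
and $D$. The faces of the product are the sets $I\times J$. A set of entries is
a simplex if it is a forest, and it is full-dimensional in $I\times J$ if it is
a connected spanning subgraph.

Subdivisions use only vertices of the product. We identify cells with their
sets of vertices, and count the faces of cells as cells. A set of entries
\emph{lies in} a subdivision $S$ if some cell of $S$ contains it. For a cell
$B$ we write $B(f)=\{i:(f,i)\in B\}$. In terms of the Cayley Trick, this is the
$f$th summand of the corresponding mixed cell.

A \emph{wall} is a pair of entries in the same row. We think of it as an edge
between two columns. A cycle of the bipartite graph is then a cycle of walls in
distinct rows; if it has only two walls we call it a \emph{square}. Once a
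cycle is oriented, each of its walls has a tail entry and a head entry. The
tails form one \emph{half} of the cycle and the heads form the other.

\begin{lemma}
\label{lem:transfer}
Suppose that one half of a cycle $Z$ lies in $S$ and that a cell $B$ of $S$
contains the other half. Then $B$ contains $Z$.
\end{lemma}

\begin{proof}
Let $B'$ be a cell containing the first half. The two halves have the same
barycenter. So the common face of $B$ and $B'$ contains this point and, being a
face of $B'$, it contains the first half.
\end{proof}

\subsection{Frames and types}
A \emph{frame} is a union of walls, in distinct rows, that form a tree on some
set $J$ of columns. In a tropical arrangement, a frame specifies a point of the
boundary stratum with coordinates $J$.

\begin{lemma}
\label{lem:frame}
If a frame $\tau$ on $J$ lies in $S$, then it is contained in exactly one
maximal cell $B_\tau$ of the restriction of $S$ to $R\times J$.
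\end{lemma}

\begin{proof}
Let $B$ and $B'$ be two such cells and let $(f,j)\in B'\setminus\tau$. If $f$
is a row of $\tau$, then $(f,j)$ closes a cycle with $\tau$. This cycle lies in
$B'$ and has one half in $\tau\subseteq B$. If $f$ is not a row of $\tau$, pick
$(f,i)\in B$. We may assume $i\ne j$. Then the two entries close a cycle with
$\tau$, with one half in $B$ and the other in $B'$. In both cases
Lemma~\ref{lem:transfer} gives $(f,j)\in B$.
\end{proof}

We call the non-empty set $B_\tau(f)$ the \emph{type} of $f$ at $\tau$. It
consists of the $i\in J$ such that $\tau\cup\{(f,i)\}$ lies in $S$. In
particular, types can only grow when $S$ is coarsened.

\subsection{Triangulations defined by signs}
A \emph{signature} gives each oriented cycle a sign $+$ or $-$, which changes
when the orientation is reversed. The \emph{winning} half of a positive cycle
is the set of its tails, and the other half is \emph{losing}. A \emph{theta} is
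a subgraph formed by three internally disjoint paths with the same two ends.
Its three cycles can be oriented so that they add up to zero. The signature is
\emph{consistent} if, in every theta, these three oriented cycles do not all
have the same sign.

\begin{proposition}
\label{prop:lifting}
For every consistent signature there is a triangulation $T$ with the following
property. A spanning tree of a face $I\times J$ lies in $T$ if and only if
every other entry of $I\times J$ belongs to the losing half of the cycle that
it closes with the tree.
\end{proposition}

This is the usual construction of a lifting triangulation. Consistency is Las
Vergnas' condition~\cite[Theorem 7.1.8]{BLSWZ}, applied to the dual oriented
matroid, so the signature defines a generic one-element lifting. By the
Bohne--Dress theorem (see~\cite{HuRaSa}) this gives a fine tiling of the
zonotope generated by the vertices of the product. The tiles at the origin
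triangulate the vertex figure, which is the product itself.

Our signs will mostly come from heights $w:R\times D\to\R$. The \emph{length}
of the wall of $f$ from $i$ to $j$ is $w(f,i)-w(f,j)$. Lengths of paths and
cycles are obtained by adding. A frame $\tau$ has \emph{coordinates}
$(x_i)_{i\in J}$, unique up to a common constant, for which its path from $j$
to $k$ has length $x_k-x_j$. The cycle that follows this path and returns to
$j$ through a row $f$ has length
\begin{equation}
\label{eq:compare}
\bigl(x_k+w(f,k)\bigr)-\bigl(x_j+w(f,j)\bigr),
\end{equation}
and $(f,k)$ is one of its tails. So, as long as signs agree with lengths, the
type of $f$ is given by the maximum of $x_i+w(f,i)$.

\section{A triangulation of $\Delta^d\times\Delta^n$}
\label{sec:construction}

From now on $d\ge 4$ is fixed and $n$ is large. Put
\[
N=100\left\lfloor \frac{n}{\log^3 n}\right\rfloor,\qquad
M=\lceil\log^2 n\rceil,\qquad \eps=2^{-M}.
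\]
For each \emph{level} $s=0,\dots,M$ let $W_s=2^{-s}\{-N,\dots,N\}$, and let
$W=W_0\cup\dots\cup W_M$.

\subsection{The rows and their heights}
Choose a cyclic word $(z_t)_{t\in\Z/L\Z}$ in the alphabet $D$ such that any
five consecutive letters are distinct and every set of four columns is among
the sets
\[
J_t=\{z_{t-2},\,z_{t-1},\,z_{t+1},\,z_{t+2}\}.
\]
For $d=4$, list the five columns once. For $d>4$, consider the graph on ordered
$5$-tuples of distinct columns in which tuples differing in one position are
adjacent. It is connected, and we concatenate the tuples along a closed walk
that visits all of them. In either case $L$ depends only on $d$.

Each row will have two \emph{near} columns, the others being \emph{far}. We use
the same letter for a row and for its near wall, the wall formed by its two
near entries. The numbers $o_{t,i}$, $\delta_f$ and $\delta_{f,k}$ below are
independent \emph{parameters} in $[0,1]$, to be fixed later. There are three
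kinds of rows.

\begin{itemize}
\item \emph{Lattice rows.} These come in families indexed by $t$. Family $t$
has one row for each pair $i<j$ in $J_t$ (in some fixed order of the columns)
and each $r\in W$. Its near wall has \emph{label} $r$ from $i$ to $j$, and
label $-r$ from $j$ to $i$. Its length from $i$ to $j$ is $r+o_{t,j}-o_{t,i}$.

\item \emph{Link rows.} Let $a_t$ and $a'_t$ be the walls of family $t+1$ with
labels $0$ and $\eps$ from $z_t$ to $z_{t-1}$. Let $b_t$ be the wall of family
$t$ with label $0$ from $z_{t-1}$ to $z_{t+1}$. For each $t$ there is a row
$c_t$ whose near wall goes from $z_t$ to $z_{t+1}$ and has the same length as
the path $a_tb_t$.

\item \emph{Spare rows.} So far we have used $O(NM)=o(n)$ rows. For each
remaining row $f$ choose any $\mu_f\in\{0,5,10,\dots,N-5\}$. Its near wall goes
from a fixed column $1$ to a fixed column $2$ and has length $\mu_f+\delta_f$.
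\end{itemize}

In each row we call one near column \emph{lower} and the other \emph{upper}, so
that the length from lower to upper is in $[-2,N+1]$ for all values of the
parameters. The height of the lower entry is this length, and that of the upper
entry is $0$. For a far column $k$ we set
\[
w(f,k)=-1.3N-\delta_{f,k}.
\]

A cycle is \emph{rigid} if its length does not depend on the parameters.

\begin{lemma}
\label{lem:rigid}
Up to orientation, every rigid cycle is one of the following:
\begin{enumerate}
\item a \emph{lattice cycle}, made of near walls of a single family;
\item a \emph{link cycle} $P_1P_2c_t^{-1}$, where $P_1$ is a path of near walls
of family $t+1$ from $z_t$ to $z_{t-1}$ and $P_2$ is a path of near walls of
family $t$ from $z_{t-1}$ to $z_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Far entries and spare rows have parameters of their own, so a rigid cycle $Z$
consists of near walls of lattice and link rows. Replace each $c_t$ in $Z$ by
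the two steps $a_tb_t$. The coefficient of $o_{t,i}$ in the length vanishes, so
the steps of family $t$ enter each column $i$ as often as they leave it. If $Z$
has no link row, this forces all its walls to be in one family.

Suppose that $Z$ contains $c_t$. The only steps of family $t$ that can come
from a replacement are $b_t$ and $a_{t-1}$, and the latter does not meet
$z_{t+1}$. So the second wall of $Z$ at $z_{t+1}$ is in family $t$, and $Z$
does not contain $c_{t+1}$. The same argument for $t-1$ shows that $Z$ does not
contain $c_{t-1}$. Hence the walls of $Z$ in family $t$ contain a path between
the ends of $b_t$, and those in family $t+1$ contain a path between the ends of
$a_t$. With $c_t$ these paths close up, so they exhaust $Z$.
\end{proof}

The length of any other cycle is a non-constant affine function of the
parameters, with integer linear part. For uniformly random parameters, it falls
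in $[-2\eps,2\eps]$ with probability at most $4\eps$. The number of cycles is
polynomial in $n$, while $1/\eps$ grows faster than any polynomial. So we can
fix the parameters so that
\begin{equation}
\label{eq:gap}
\text{every non-rigid cycle has length of absolute value greater than }2\eps.
\end{equation}

\subsection{Coloring a lattice}
This subsection follows the construction in~\cite[Section 4]{Liu-4}. Fix a
family $t$. For distinct $i,j\in J_t$ and $r\in\eps\Z$ we choose a \emph{color}
$\chi_{ij}(r)=\chi_{ji}(-r)\in\{\pm1\}$, whether or not $r$ is in $W$.

\begin{lemma}
\label{lem:colors}
The colors can be chosen so that the following holds for each level $s$, with
$u=2^{-s}$. Let $i\in J_t$, and take at most four distinct pairs $(j,\alpha)$
with $j\in J_t\setminus\{i\}$ and $\alpha\in u\Z\cap[-2Nu,2Nu]$. Then every
subinterval of $[-2Nu,2Nu]$ of length $Nu/100$ contains a point $\beta\in u\Z$
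for which the colors $\chi_{ji}(\beta-\alpha)$ take any prescribed values.
\end{lemma}

\begin{proof}
Choose the colors independently and uniformly at random. The interval contains
at least $N/100$ candidates $\beta$. Each involves a color in common with at
most $12$ others, so $N/1300$ of them involve disjoint sets of colors. A given
request therefore fails with probability at most $(15/16)^{N/1300}$. The number
of requests is polynomial in $n$.
\end{proof}

Think of $J_t$ as a tetrahedron. Fix an alternating sign function $\sigma_0$ on
its ordered triples, whose values on the four coherently oriented facets have
product $-1$. At a point $\xi\in\eps\Z^{J_t}$, give the triple $jkl$ the sign
\[
\sigma_0(jkl)\,\chi_{jk}(\xi_k-\xi_j)\,\chi_{kl}(\xi_l-\xi_k)\,
\chi_{lj}(\xi_j-\xi_l).
\]
This does not involve the fourth coordinate of $\xi$. Each color occurs in two
facets, so the signs of the coherently oriented facets still have product $-1$.
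Hence exactly one facet disagrees with the other three. We call it
\emph{dominant} at $\xi$. If $i$ is the fourth column, then
\begin{equation}
\label{eq:dominant}
jkl \text{ is dominant}\quad\Longleftrightarrow\quad
jkl,\ ijk,\ ikl \text{ and } ilj \text{ have the same sign.}
\end{equation}
Changing the color of an edge at $i$ changes the signs of two of the last three
triples. So, whatever the sign of $jkl$, some choice of the three colors at $i$
makes it dominant.

Give the dominant facet the value $\pm3$ and the others the value $\mp1$,
according to their signs. These values add up to zero, so they extend to a
linear function $\lambda_\xi$ on the cycle space of the complete graph on
$J_t$. Each cycle with four edges is a sum of two facets and gets the value
$\pm2$.

\subsection{The signature}
We give signs to the oriented cycles as follows.

\begin{enumerate}
\item A lattice cycle of length zero has three or four walls, and their labels
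are the coordinate differences of some $\xi\in\eps\Z^{J_t}$. It gets the sign
given by $\lambda_\xi$. This does not depend on the choice of $\xi$.

\item Consider a link cycle $P_1P_2c_t^{-1}$, and let $\ell_1$ and $\ell_2$ be
the sums of the labels along $P_1$ and $P_2$. Its length is $\ell_1+\ell_2$.
Call it \emph{exceptional} if $(\ell_1,\ell_2)$ is $(0,0)$ or $(\eps,0)$. An
exceptional cycle is positive if and only if $P_2\ne b_t$ and the lattice cycle
$P_2b_t^{-1}$ is positive. A non-exceptional one is positive if and only if
$\ell_1+\ell_2>0$. The reversed cycle gets the opposite sign.

\item Every other cycle gets the sign of its length.
\end{enumerate}

Note that sign and length agree whenever the length exceeds $\eps$ in absolute
value.

\begin{proposition}
\label{prop:consistent}
This signature is consistent.
\end{proposition}

\begin{proof}
Consider the three cycles of a theta, oriented so that they add up to zero. If
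two of them are rigid, so is the third.

Suppose first that at least two are non-rigid. If all three lengths exceed
$\eps$ in absolute value, the signs are those of three numbers with sum zero.
Otherwise, by~\eqref{eq:gap}, the two non-rigid cycles have lengths of opposite
signs.

Suppose next that all three are lattice cycles. They share walls, so they are
in the same family. Either two of them have non-zero lengths of opposite signs,
or all lengths vanish. In the latter case all labels in the theta come from one
point $\xi$, and the three signs are given by the linear function
$\lambda_\xi$.

In the remaining case all three are rigid and the theta contains a wall $c_t$.
By Lemma~\ref{lem:rigid}, two of its cycles are link cycles $Z=P_1P_2c_t^{-1}$
and $Z'=P'_1P'_2c_t^{-1}$, and the third is a lattice cycle $Y=Z'-Z$. As $Y$
lies in one family, either $P_1=P'_1$ or $P_2=P'_2$. After exchanging $Z$ and
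$Z'$ we may assume that $Y$ is positive. Then $\ell'_1\ge\ell_1$ and
$\ell'_2\ge\ell_2$. We must show that if $Z$ is positive, so is $Z'$.

This is clear if neither is exceptional. If only $Z$ is exceptional, then
$\ell'_1+\ell'_2>0$. If only $Z'$ is exceptional, then $\ell_1+\ell_2\le0$,
since labels are multiples of $\eps$, and so $Z$ is not positive. Finally, let
both be exceptional. If $P_2=P'_2$ they have the same sign. Otherwise
$Y=P'_2-P_2$, and the cycles $Y$ and $P_2b_t^{-1}$ are positive and have length
zero. They cannot be opposite, so $P'_2\neq b_t$, and their sum $P'_2b_t^{-1}$
is positive by the case of three lattice cycles.
\end{proof}

Let $T$ be the triangulation given by Propositions~\ref{prop:lifting}
and~\ref{prop:consistent}.

\begin{remark}
The only signs that contradict the heights are those of the negative
exceptional cycles of length $\eps$. Without them, $T$ would refine the regular
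subdivision defined by $w$.
\end{remark}

\section{The connected component of $T$}
\label{sec:lock}

\subsection{Stars and locked pairs}
Fix a family $t$, a level $s$, a column $m\in J_t$ and a point
$\xi\in2^{-s}\Z^{J_t}$ with
\[
|\xi_i-\xi_m|\le 2^{-s}N,\qquad |\xi_i-\xi_j|\le 2^{-s}\cdot1.5N
\qquad(i,j\in J_t).
\]
The \emph{star} with \emph{center} $m$ at $\xi$ is the frame formed by the
three walls of family $t$ with labels $\xi_i-\xi_m$ from $m$ to the other
columns $i\in J_t$. Its coordinates are $x_i=\xi_i+o_{t,i}$.

\begin{definition}
\label{def:locked}
A row $f$ is \emph{locked} at a star of family $t$ in each of the following
cases.
\begin{enumerate}
\item[(L1)] Some near column $j\in J_t$ of $f$ satisfies $x_i-x_j\le1.1N$ for
all $i\in J_t$.
\item[(L2)] Exactly one near column $j$ of $f$ is in $J_t$, and
$x_i-x_j\le1.2N$ for all $i\in J_t$.
\item[(L3)] The upper column $j$ of $f$ is in $J_t$ and the lower one is not.
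Moreover, $x_k-x_j\ge1.4N$ for some $k\in J_t$, and $x_i-x_j\le1.1N$ for all
$i\in J_t\setminus\{k\}$.
\end{enumerate}
\end{definition}

The three rows of a star are locked at it, by (L1) with $j=m$.

We need one more kind of frame. Take a star of family $t$ and level $0$ whose
center is neither $z_{t-1}$ nor $z_{t+1}$, at a point with
$\xi_{z_{t-1}}=\xi_{z_{t+1}}=0$ and with all $|\xi_i|\le N/10$. Adding to it
one of the walls $a_t$ and $a'_t$ gives an \emph{extended star}, a frame on
$J_t\cup\{z_t\}$. Any two of its coordinates differ by at most $N/4$. The rows
\emph{locked} at it are the added one, the link row $c_t$, and the six rows of
family $t$ whose labels are the coordinate differences of $\xi$.

\begin{lemma}
\label{lem:types}
All stars and extended stars lie in $T$. The type in $T$ of a locked row
consists of near columns, except in case \textup{(L3)}, where it is $\{k\}$.
\end{lemma}

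\begin{proof}
Compare the numbers $x_i+w(f,i)$. In case (L3), the one for $k$ exceeds all the
others by at least $0.1N-1$. In the other cases, the one for some near column
exceeds those for all far columns by at least $0.1N-2$. Now
use~\eqref{eq:compare} and Proposition~\ref{prop:lifting}.
\end{proof}

We call the type in $T$ of a locked row its \emph{prescribed type}. For a row
of the frame it consists of the two near columns, and for any other row it is a
single column. If both near columns of such a row are available, it is the one
in the winning half of the cycle that the near wall closes with the frame.

Let $\U$ be the set of subdivisions in which all stars and extended stars lie
and all locked rows have their prescribed types. It contains $T$, and it does
not contain the trivial subdivision.

\begin{theorem}
\label{thm:closed}
$\U$ is a union of connected components of the Baues poset.
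\end{theorem}

One half of this is easy. In a member of $\U$, a star or extended star $\tau$
is the intersection of $B_\tau$ with a face of the product, because its own
rows are locked. So it is a cell, and a simplex, and therefore it lies in every
refinement. The prescribed types are as small as types can be. Hence $\U$ is
closed under refinement.

For the rest of this section, let $S$ be a coarsening of a member of $\U$. All
stars and extended stars lie in $S$, and the type of each locked row contains
the prescribed one. Any further column in such a type is called an
\emph{excess}. If there is no excess then $S\in\U$. We must show that otherwise
$S$ is trivial.

\subsection{An excess produces a triangle}
A \emph{triangle} of level $s$ is a lattice cycle of length zero with three
walls, all with labels in $W_s$.

\begin{lemma}
\label{lem:recenter}
Let $f$ be locked at a star $\tau$ of family $t$, with prescribed type $\{j\}$
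and with an excess $k$. Suppose that every near column of $f$ in $J_t$ is $j$
or $k$. Then some triangle of family $t$ lies in $S$.
\end{lemma}

\begin{proof}
Let $P$ be the path in $\tau$ from $j$ to $k$. The cycle
$Z=P\cup\{(f,j),(f,k)\}$ lies in $S$. The path contains the center $m$ of
$\tau$ and misses some column $i\in J_t$. Let $s$ be the level of $\tau$. Move
the coordinate $\xi_i$ to within $2^{-s}N/100$ of the midpoint of the range of
the other three, and make $i$ the center. This gives a star $\tau'$ of level
$s$.

The rows of $P$ are locked at $\tau'$, by (L1) with the column $m$. The row $f$
is still locked, since $i$ is far for it and the new $x_i$ exceeds no other
coordinate by more than $0.8N$. We claim that the new $\xi_i$ can be chosen so
that the prescribed types at $\tau'$ of the rows of $Z$ form a half of $Z$.

If $Z$ has length zero, it is a lattice cycle with three walls. By
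Lemma~\ref{lem:colors} we can make it dominant, and then~\eqref{eq:dominant}
says that the prescribed types form its winning half. If $Z$ has non-zero
length, then the prescribed type of $f$ is decided by lengths at both stars, so
it is still $\{j\}$. A wall of $P$ joins $m$ to a column $h\in\{j,k\}$. Its
prescribed type is decided by the sign of the triple $imh$, which changes with
the color of the edge $hi$. So Lemma~\ref{lem:colors} lets us choose these
types at will. This proves the claim.

By Lemma~\ref{lem:transfer}, $B_{\tau'}$ contains $Z$. Any wall of $P$ forms a
triangle with two walls of $\tau'$, and this triangle is in $B_{\tau'}$.
\end{proof}

That argument does not apply when the column to be moved is near for $f$. In
that case we pass to a face that omits this column.

\begin{lemma}
\label{lem:fifth}
Let $P$ be a path in a star or extended star, from a near column $j$ of a row
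$f$ to a column $k\neq j$, with $x_k-x_j\le1.1N$. Suppose that $P$ avoids the
other near column $l$ of $f$, and that $P\cup\{(f,k)\}$ lies in $S$. Then some
triangle lies in $S$.
\end{lemma}

\begin{proof}
The path has at most four columns and $d\ge4$. So there is a family $t'$ such
that $J_{t'}$ contains the columns of $P$ but not $l$. We construct a star
$\tau'$ of level $0$ in this family, with coordinates $y$.

Along each wall of $P$, of length $r$ say, let $y$ increase by an amount
between $r^++1$ and $r^++2$, where $r^+=\max(r,0)$. If $P$ has at most two
walls, each has length at most $N+1$ and their sum is at most $1.1N$. Hence
$y_k-y_j\le1.1N+4$. Place the remaining columns of $J_{t'}$ within distance $1$
of $(y_j+y_k)/2$, and take one of them as the center. If $P$ has three walls,
it comes from an extended star. Then $y_k-y_j\le0.75N+6$, and we take $j$ as
the center.

At $\tau'$, each row of $P$ is locked by (L1), applied to its head, and its
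prescribed type is its head. The row $f$ is locked by (L2), with prescribed
type $\{j\}$. These entries form one half of the cycle
$P\cup\{(f,j),(f,k)\}$, and the other half lies in $S$ by hypothesis. By
Lemma~\ref{lem:transfer} the whole cycle is in $B_{\tau'}$. So each row of $P$
has its tail as an excess at $\tau'$, and Lemma~\ref{lem:recenter} applies.
\end{proof}

\begin{proposition}
\label{prop:excess}
If there is an excess, then some triangle lies in $S$.
\end{proposition}

\begin{proof}
Let $f$ have an excess at a star. Lemma~\ref{lem:recenter} applies if the
excess is a near column, and also in case (L2). There remains a far excess in
case (L1) or (L3). Let $j$ be as in Definition~\ref{def:locked}; in case (L1),
take $j$ to be the center if the center is near for $f$. The path from $j$ to
the excess then avoids the other near column, and Lemma~\ref{lem:fifth}
applies.

Now let $f$ have an excess at an extended star $\tau\cup a$, where
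$a\in\{a_t,a'_t\}$. If the excess is far, apply Lemma~\ref{lem:fifth} to the
path that reaches it from the closest near column of $f$ in the tree. If it is
near and $f$ is in family $t$, then $f$ and two walls of $\tau$ form a triangle
that lies in $S$.

The last possibility is that both near columns of $c_t$ are in its type. Let
$P$ be the path in $\tau$ from $z_{t-1}$ to $z_{t+1}$. The exceptional cycle
$Z=aPc_t^{-1}$ lies in $S$, and it has the sign of the triangle $Y=Pb_t^{-1}$.
Let $i$ be the column of $J_t$ not on $P$. Choose $\xi_i\in[0,N/100]$ so that
$Y$ is dominant, and let $\tau'$ be the star with center $i$ at the new point.
Let $P'$ be its path from $z_{t-1}$ to $z_{t+1}$. By~\eqref{eq:dominant},
$P'b_t^{-1}$ has the sign of $Y$. So the prescribed type of $c_t$ at the
extended star $\tau'\cup a$ is its entry in the winning half of $Z$. Again
by~\eqref{eq:dominant}, the same holds for the two rows of $P$. Hence
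$B_{\tau'\cup a}$ contains that half, and so all of $Z$. A wall of $P$ and two
walls of $\tau'$ now give the required triangle.
\end{proof}

\subsection{One triangle produces all}

\begin{lemma}
\label{lem:spread}
If one triangle of a family lies in $S$, then all triangles of that family do.
\end{lemma}

\begin{proof}
We first work within one level $s$, and measure coordinates in units of
$2^{-s}$. The basic step is the following.
\begin{itemize}
\item[($*$)] Suppose that a triangle lies in $S$ and is dominant at a point
$\xi$ whose coordinates differ by at most $N$. Then all four triangles at $\xi$
lie in $S$.
\end{itemize}
Indeed, let $\tau$ be the star at $\xi$ centered at the fourth column. The
three rows of the triangle are locked at $\tau$, and by~\eqref{eq:dominant}
their prescribed types form a half of it. So $B_\tau$ contains all six walls.

Fix three columns $j,k,l$, let $i$ be the fourth, and orient the triangles on
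these three columns as $jkl$. Say that two of them are \emph{neighbors} if they
have the same sign, differ in only one coordinate, and the four coordinates
involved lie in an interval of length $1.5N$. We claim that if $Y$ lies in $S$
then so does each neighbor $Y'$.

Say they differ at $l$, with coordinates $\xi_l\ne\xi'_l$. We use
Lemma~\ref{lem:colors} to choose $\xi_i$ near the midpoint of the four
coordinates, prescribing four colors. Three of them make $Y$ dominant. Then the
triangle $Y''$ on $jki$ lies in $S$ by ($*$), and it has the same sign as $Y$
and $Y'$. At the point $(\xi_j,\xi_k,\xi'_l,\xi_i)$, the triangles $Y'$ and
$Y''$ have opposite signs when oriented coherently. So the other two facets
have equal signs, and both change with the fourth color
$\chi_{li}(\xi_i-\xi'_l)$. We choose it so that $Y''$ is dominant. By ($*$),
$Y'$ lies in $S$.

Call a triangle \emph{small} if its coordinates differ by at most $N/100$.
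Every triangle is joined to a small one by a chain of neighbors. For if its
coordinates are $\alpha\le\beta\le\gamma$, Lemma~\ref{lem:colors} lets us move
first $\alpha$ and then $\gamma$ into $[\beta,\beta+N/100]$, keeping the sign.
Two small triangles $(0,\beta,\gamma)$ and $(0,\beta',\gamma')$ of the same
sign are joined through $(0,\beta,\gamma'')$ and $(0,\beta',\gamma'')$, for a
suitable $\gamma''\in[0,N/100]$. Finally, there are small triangles of both
signs, and for $s<M$ they also belong to level $s+1$.

Therefore, across all levels, whether a triangle of the family lies in $S$
depends only on its three columns and on the cyclic order in which it is
positive. This leaves eight classes. By ($*$) and~\eqref{eq:dominant}, from a
class that lies in $S$ we get another by replacing one of its letters with the
fourth column. The sequence
\[
jkl\ \to\ jki\ \to\ jli\ \to\ jlk
\]
reverses a cyclic order, so all eight classes are reached.
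\end{proof}

Let $B_t$ denote the cell $B_\tau$ for the star $\tau$ of family $t$ at $\xi=0$
with center $z_{t-2}$. This star contains $a_{t-1}$. All rows of family $t$ are
locked at it by (L1), so $B_t$ contains a near entry of each of them.

\begin{lemma}
\label{lem:link}
Suppose that all triangles of family $t$ lie in $S$. Then $B_{t+1}$ contains
the wall $a'_t$, and all triangles of family $t+1$ lie in $S$.
\end{lemma}

\begin{proof}
Let $a\in\{a_t,a'_t\}$. Consider an extended star $\tau\cup a$, and let $P$ be
the path in $\tau$ from $z_{t-1}$ to $z_{t+1}$. The cell $B_{\tau\cup a}$
contains $P$ and a near entry of $b_t$, hence a half of the triangle
$Pb_t^{-1}$. So it contains $b_t$. It also contains $(c_t,z_{t+1})$ or
$(c_t,z_t)$, according as that triangle is positive or negative. By
Lemma~\ref{lem:colors}, each case occurs for some $\tau$.

Thus the type of $c_t$ at the frame $a\cup b_t$ contains both near columns.
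That is, $a\cup b_t\cup c_t$ lies in $S$. This holds for both choices of $a$.
Lemma~\ref{lem:frame}, applied to the frame $b_t\cup c_t$, shows that the
square $a_t\cup a'_t$ lies in $S$.

The cell $B_{t+1}$ contains $a_t$ and a near entry of $a'_t$, so it contains
$a'_t$ by Lemma~\ref{lem:transfer}. This is an excess of the kind treated in
Lemma~\ref{lem:recenter}. Hence one triangle of family $t+1$ lies in $S$, and
by Lemma~\ref{lem:spread} all of them do.
\end{proof}

\subsection{The collapse}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that there is an excess. Apply Proposition~\ref{prop:excess} and
Lemma~\ref{lem:spread}, and then Lemma~\ref{lem:link} once around $\Z/L\Z$. We
find that all triangles lie in $S$ and that every $B_t$ contains $a'_{t-1}$.

We first show that $B_t$ contains every near wall of family $t$. It contains an
entry of each. So, by Lemma~\ref{lem:transfer}, if it contains two walls of a
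triangle then it contains the third. In particular it contains the six walls
with label $0$. Using triangles with one label $0$, we see that the set $A$ of
labels of its walls from $i$ to $j$ is the same for all ordered pairs $(i,j)$.
Thus $A=-A$, and $\eps\in A$. Moreover, if $r,r'\in A\cap W_s$ and
$r+r'\in W_s$, then $r+r'\in A$. Hence $2^{-s}\in A$ implies $W_s\subseteq A$,
and in particular $2^{-s+1}\in A$. Going from level $M$ to level $0$ we get
$A=W$.

By Lemma~\ref{lem:frame}, $B_\tau=B_t$ for every star $\tau$ of family $t$. So
$B_t(f)$ contains the prescribed types of $f$ at all these stars. For distinct
$j,k\in J_t$, consider a star of level $0$ with $\xi_j=0$, $\xi_k=1.5N$, and
the other two coordinates equal to $0.75N$. If $j$ and $k$ are the near columns
of $f$, then $f$ is locked there by (L1). If $j$ is the upper column of $f$ and
the lower one is not in $J_t$, then $f$ is locked there by (L3). In both cases
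its prescribed type is $\{k\}$. Taking the star at $\xi=0$ into account too, we
conclude:
\begin{enumerate}
\item[(a)] if $J_t$ contains both near columns of $f$, so does $B_t(f)$;
\item[(b)] if $J_t$ contains the upper column of $f$ but not the lower one,
then $B_t(f)=J_t$.
\end{enumerate}

By (a), all near walls between two given columns $i$ and $j$ are in one maximal
cell $C_{ij}$ of the restriction of $S$ to the prism $R\times\{i,j\}$. By
Lemma~\ref{lem:frame}, if $i,j\in B_t(f)$ for some $t$, then $C_{ij}$ contains
$(f,i)$ and $(f,j)$. We check that this happens for every row and every pair of
columns.

Let $f$ have upper column $j$ and lower column $l$. The pair $\{j,l\}$ is
covered by (a), and the pairs that avoid $l$ are covered by (b). For a pair
$\{k,l\}$ with $k$ far, choose $t$ with $j,k,l\in J_t$, and a row $g$ of family
$t$ with near columns $j$ and $k$. The square $\{f,g\}\times\{j,k\}$ is in
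$C_{jk}$, and $B_t$ contains $(f,j)$ and $(g,k)$. So $B_t$ contains $(f,k)$, as
well as $(f,l)$.

Hence each $C_{ij}$ is the whole prism, and all squares lie in $S$. Let $B$ be
a maximal cell of $S$ and $(f,i)$ any entry. There are entries $(f,j)$ and
$(g,i)$ in $B$. Either one of them is $(f,i)$, or they form a half of a square
that contains $(f,i)$. In both cases $(f,i)\in B$. So $S$ is trivial.
\end{proof}

\section{The number of components}
\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $n-o(n)$ spare rows, and each has $N/5$ choices of $\mu_f$. This
gives $n^{n-o(n)}$ vectors $\mu$. For each of them we have a triangulation
$T_\mu$ and, by Theorem~\ref{thm:closed}, a union of components $\U_\mu$ that
contains it.

Fix a family $t$ with $1,2\in J_t$. Given $\mu$ and a spare row $f$, let $g$ be
the wall of family $t$ with label $\mu_f+3$ from $1$ to $2$. Its length is in
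$[\mu_f+2,\mu_f+4]$, whatever the parameters. Consider the star with center $1$
at the point with $\xi_2=\mu_f+3$ and all other coordinates zero. It contains
$g$, and $f$ is locked at it with prescribed type $\{2\}$. Hence
\[
H=\{(f,2),(g,1)\}
\]
lies in every member of $\U_\mu$.

If $\mu'_f>\mu_f$, then in the construction for $\mu'$ the wall $f$ is longer
than $g$. So the other half of the square $\{f,g\}\times\{1,2\}$ lies in
$T_{\mu'}$. As $T_{\mu'}$ is a triangulation, $H$ does not lie in it, and
$T_{\mu'}\notin\U_\mu$. Therefore the triangulations $T_\mu$ are in distinct
components.

Finally, the non-trivial regular subdivisions form a connected poset, since the
secondary polytope has dimension $dn\ge2$. There are regular triangulations in
which $H$ does not lie. So $\U_\mu$ contains no regular subdivision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For $d\ge4$ use Theorem~\ref{thm:main}. Let $d\le3$ and $n\ge2$. Every
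subdivision is refined by a triangulation, and two triangulations related by a
flip have a common coarsening, which is non-trivial because $dn\ge2$. So it is
enough that the graph of flips is connected~\cite{GKZ,Santos-Cayley,Liu-3}.
\end{proof}

A subdivision is \emph{coarse} if it is maximal in the Baues poset. A
non-regular coarse subdivision of $\Delta^2\times\Delta^7$ appears
in~\cite{Santos-Cayley}. Taking a maximal element in each of our components
gives much more isolated ones.

\begin{corollary}
For fixed $d\ge4$, there are $n^{n-o(n)}$ coarse subdivisions of
$\Delta^d\times\Delta^n$ such that no two of them have a common refinement, and
none has a common refinement with a non-trivial regular subdivision.
\end{corollary}

We have made no attempt to keep $n$ small. Also, Theorem~\ref{thm:threshold}
concerns connectivity only, and says nothing about higher homotopy groups when
$d\le3$. Both Lemma~\ref{lem:fifth} and the link rows need a fifth column, so
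the following remains open.

\begin{question}
Is the Baues poset of $\Delta^3\times\Delta^n$ homotopy equivalent to a sphere
for every $n$?
\end{question}

\end{document}
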